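# A one-pass proof of the reconstruction bound for approximately decomposable regularizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanz-Alonso and Waniorek bounded the error of penalized least squares when the penalty is close to a decomposable norm. We give a self-contained proof in three short steps. It uses no cone lemma, no localization lemma, no convexity of the penalty and no quadratic formula. It needs weaker hypotheses than the original and gives explicit constants. We also determine the optimal dependence of the constant on the distortion of the penalty, which the original statement suppresses.

## 1. The theorem

Let $y=Au^\star+\varepsilon$ with $A\in\mathbb R^{n\times d}$, let $\lambda>0$, and set
$$F(u)=\frac1{2n}\|y-Au\|^2+\lambda R_\eta(u).$$
Here $\|\cdot\|$ is the Euclidean norm and $R_\eta:\mathbb R^d\to\mathbb R$ is a penalty. All statements are deterministic.

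Fix a subspace $M\subseteq\mathbb R^d$. Write $u_M$ and $u_\perp$ for the orthogonal projections of $u$ onto $M$ and $M^\perp$. Let $R$ be a norm that is *decomposable*, meaning that
$$R(u)=R(u_M)+R(u_\perp)\qquad\text{for all }u.$$
Let $R^*$ be its dual norm. Let $\Psi\ge0$ be the least constant such that $R(v)\le\Psi\|v\|$ for all $v\in M$.

The hypotheses are approximate decomposability, a noise bound, and restricted strong convexity:
$$(1-c_1^L)R(u)-c_2^L\le R_\eta(u)\le(1+c_1^U)R(u)+c_2^U,\tag{AD}$$
$$\lambda\ge 2R^*(A^T\varepsilon/n),\tag{N}$$
$$\frac{\|Av\|^2}{2n}\ge\frac\kappa2\|v\|^2-\tau^2R(v)^2.\tag{RSC}$$
Here $\kappa>0$ and $\tau\ge0$. The numbers $c_i^L,c_i^U\ge0$ depend on $\eta$ and tend to $0$ as $\eta\to0$. We fix $\eta$ and put $c_i=c_i^L+c_i^U$.

**Theorem A** (Sanz-Alonso and Waniorek [1, Theorem 3.11]). *Assume (AD) for all $u$, (N), and (RSC) for all $v$. Suppose that $c_1^L<1/4$ and $\tau\Psi\le\sqrt\kappa/32$. If $\hat u$ minimizes $F$, then*
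$$\|\hat u-u^\star\|^2\lesssim\frac{\lambda^2\Psi^2}{\kappa^2}+\frac{\tau^2}{\kappa}R(u^\star_\perp)^2+\frac\lambda\kappa R(u^\star_\perp)+\mathcal E_\eta,\tag{1}$$
*where*
$$\mathcal E_\eta=\frac{\tau^2}{\kappa}\bigl(c_1^2R(u^\star_M)^2+c_2^2\bigr)+\frac\lambda\kappa\bigl(c_1R(u^\star_M)+c_2\bigr).$$

The statement in [1] does not specify the implied constant. We prove (1), with no additional hypothesis, with the constant $864(2+c_1)^2$. This is bounded by an absolute constant once $c_1^U\le1$. That covers all sufficiently small $\eta$, and all the penalties in [1], which have $c_1^U=0$. Section 4 shows that no proof can avoid the quadratic growth for large $c_1^U$.

## 2. Previous proofs and what is new

The only previous proof of Theorem A that I know is in [1, Appendix C]. It follows the proof for exactly decomposable norms due to Negahban, Ravikumar, Wainwright and Yu [2]; see also [3, Chapter 9]. It has four stages:

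1. Show that the error lies in a cone-like set [1, Lemma 3.8].
2. Reduce to the intersection of that set with a sphere [1, Lemma C.1]. This lemma is imported from the supplement of [2]. It uses convexity of the objective and star-shapedness of the set.
3. Estimate the objective a second time, uniformly on that intersection, using the square of the cone inequality.
4. Solve a quadratic inequality to choose the radius of the sphere.

Shorter arguments that work directly at the estimator are known for related results. Loh and Wainwright [4] treat exactly sparse targets under a side constraint. Cahill and Mixon [5] treat constrained norm minimization. The closest argument is the Lasso oracle inequality in [3, Theorem 7.19]. It avoids localization, but it still derives a cone inequality, squares it, feeds the result back into the basic inequality, and solves a quadratic. None of these results covers penalties that satisfy only (AD).

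We prove the following stronger statement.

**Theorem 1.** *Let $\hat u$ be any vector with $F(\hat u)\le F(u^\star)$, and put $\Delta=\hat u-u^\star$. Assume (N), assume (AD) at the two points $u^\star$ and $\hat u$, and assume (RSC) at the single vector $\Delta$. Suppose that $c_1^L\le1/4$ and $\tau\Psi\le\sqrt\kappa/24$. Then*
$$\|\Delta\|^2\le\max\left\{\frac{144\lambda^2\Psi^2}{\kappa^2},\ \frac{6\lambda B+288\tau^2B^2}{\kappa}\right\},\tag{2}$$
*where $B=2R(u^\star_\perp)+c_1R(u^\star)+c_2$.*

The simplification is to measure everything against the one number
$$t=\max\{\Psi\|\Delta\|,\,B\}.$$
A single comparison of $F(\hat u)$ with $F(u^\star)$ bounds both $\|A\Delta\|^2$ and $R(\Delta)$ by multiples of $t$. These are exactly the two quantities that (RSC) needs, so nothing has to be substituted back. The error from approximate decomposability is just part of $B$.

The tools themselves are classical. The comparison of objective values is the usual "basic inequality" of Lasso theory. Inequality (3) below is a form of the standard decomposability estimate; see [2] and, for $\ell_1$, [6, Lemma 4.15]. What is new is the one-pass argument, the weaker hypotheses it allows, and the sharp dependence on $c_1^U$. No cited result is used in any proof below.

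## 3. The proof

**Proof of Theorem 1.** Put $Q=\|A\Delta\|^2/(2n)$ and $t=\max\{\Psi\|\Delta\|,B\}$.

*Step 1: swap components.* Let $z=\Delta_M+u^\star_\perp$, so that $\hat u-z=u^\star_M+\Delta_\perp$. By decomposability and the triangle inequality,
$$R(u^\star)+R(\Delta)=R(z)+R(\hat u-z)\le R(\hat u)+2R(z).\tag{3}$$

*Step 2: compare objective values.* By (N), $\langle\varepsilon,A\Delta\rangle/n\le\lambda R(\Delta)/2$. Expanding the square in $F(\hat u)\le F(u^\star)$ therefore gives
$$\begin{aligned}
Q/\lambda&\le\tfrac12R(\Delta)+R_\eta(u^\star)-R_\eta(\hat u)\\
&\le\tfrac12R(\Delta)+(1-c_1^L)\bigl(R(u^\star)-R(\hat u)\bigr)+c_1R(u^\star)+c_2\\
&\le-\tfrac14R(\Delta)+2R(z)+c_1R(u^\star)+c_2\\
&\le-\tfrac14R(\Delta)+3t.
\end{aligned}\tag{4}$$
The second line is (AD). The third uses (3) and $\frac34\le1-c_1^L\le1$. The fourth uses $R(z)\le\Psi\|\Delta\|+R(u^\star_\perp)$.

*Step 3: apply (RSC).* Since $Q$ and $R(\Delta)$ are nonnegative, (4) gives $Q\le3\lambda t$ and $R(\Delta)\le12t$. Hence
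$$\kappa\|\Delta\|^2\le2Q+2\tau^2R(\Delta)^2\le6\lambda t+288\tau^2t^2.\tag{5}$$
If $t=B$, this is the second bound in (2). Otherwise $t=\Psi\|\Delta\|>0$. The last term of (5) is then at most $\frac\kappa2\|\Delta\|^2$, because $\tau^2\Psi^2\le\kappa/576$. Subtracting it and dividing by $\frac\kappa2\|\Delta\|$ gives $\|\Delta\|\le12\lambda\Psi/\kappa$. ∎

**Proof of Theorem A.** Its hypotheses imply those of Theorem 1. By decomposability,
$$B=(2+c_1)R(u^\star_\perp)+c_1R(u^\star_M)+c_2.$$
Substituting this in (2) and using $(a+b+c)^2\le3(a^2+b^2+c^2)$ gives
$$\|\Delta\|^2\le144\frac{\lambda^2\Psi^2}{\kappa^2}+864(2+c_1)^2\frac{\tau^2}{\kappa}R(u^\star_\perp)^2+6(2+c_1)\frac\lambda\kappa R(u^\star_\perp)+864\,\mathcal E_\eta.\tag{6}$$
This is (1), term by term. ∎

The proof is now complete. The remaining sections are not needed for it.

## 4. The dependence on $c_1^U$ is optimal

The factor $2+c_1$ in (6) does not appear in [1]. There, subtracting (C.4) from (C.3) gives $R(u^\star_\perp)$ the coefficient $-(2+c_1^U-c_1^L)$, and (C.5) replaces this coefficient by $-2$. The replacement is valid when $c_1^U\le c_1^L$ or $u^\star\in M$. In both of those cases, (6) has absolute constants. In general the factor is necessary.

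**Proposition 2.** *For every $\eta\ge1$ there is an instance of Theorem A, with a convex penalty and $c_1=c_1^U=\eta$, in which the right side of (1) is less than $3$ and*
$$\|\hat u-u^\star\|^2=1+(\eta-1)^2.$$

**Proof.** Take $d=3$, $n=2$, $M=\mathbb Re_1$, $u^\star=e_2$, $\varepsilon=0$ and $\lambda=\kappa=\tau=1$. Define
$$R(u)=\tfrac1{32}|u_1|+|u_2|+|u_3|,\qquad R_\eta(u)=R(u)+\eta|u_2|,\qquad Au=\sqrt2\,(u_1,\ \eta u_2+u_3).$$
Then $\Psi=1/32$ and (N) holds. Condition (AD) holds with $c_1^U=\eta$ and the other three constants equal to zero. Condition (RSC) holds because
$$\tfrac14\|Av\|^2\ge\tfrac12v_1^2\ge\tfrac12\|v\|^2-R(v)^2.$$
Since $u^\star_M=0$ and $c_2=0$, we have $\mathcal E_\eta=0$. So the right side of (1) equals $2+1/1024$.

Put $w=\eta u_2+u_3$. Since $R_\eta(u)\ge|u_2|+w$,
$$\begin{aligned}
F(u)&\ge\tfrac12u_1^2+\tfrac12(\eta-w)^2+|u_2|+w\\
&=\tfrac12u_1^2+|u_2|+\tfrac12(w-\eta+1)^2+\eta-\tfrac12.
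\end{aligned}$$
Also $F(0,0,\eta-1)=\eta-\frac12$. Thus $\hat u=(0,0,\eta-1)$ is the unique minimizer, and its squared error is $1+(\eta-1)^2$. ∎

So (1) is false if it is read with one absolute constant for unbounded $c_1^U$. For large $c_1^U$, the best constant has order $(c_1^U)^2$, which is what (6) gives.

## 5. Two by-products

**Inexact minimization.** Suppose only that $F(\hat u)\le F(u^\star)+\lambda\delta$ for some $\delta\ge0$. This adds $\delta$ to the first three right sides in (4). Hence Theorem 1 holds with $B+\delta$ in place of $B$. In particular, it applies to any iterate of an algorithm whose objective value is within $\lambda\delta$ of the infimum.

**Redundant frames.** The third application in [1] uses the norm $N(u)=\|W^Tu\|_1$, where $W\in\mathbb R^{d\times k}$ and $WW^T=I$. Its model subspace is $M=\{u:\operatorname{supp}(W^Tu)\subseteq S\}$. This norm need not be decomposable with respect to $M$, so Theorem A does not apply directly.

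For example, let $c=\sqrt{2/3}$ and let the columns of $W$ be
$$c\,(\sqrt3/2,\,-1/2),\qquad c\,(-\sqrt3/2,\,-1/2),\qquad c\,(0,\,1).$$
For $S=\{1,2\}$ we get $M=\mathbb Re_1$, but
$$N(e_1+e_2)=c(\sqrt3+1)<c(\sqrt3+2)=N(e_1)+N(e_2).$$

Theorem 1 does cover this application, because it compares only two points. We pass to frame coefficients, as is standard in compressed sensing [7].

**Corollary 3.** *Let $WW^T=I$. Let $P:\mathbb R^k\to\mathbb R$ satisfy (AD) relative to $\|\cdot\|_1$, with $c_1^L\le1/4$. Let $\hat u$ minimize $F$ with $R_\eta(u)=P(W^Tu)$. Assume that $\lambda\ge2\|W^TA^T\varepsilon\|_\infty/n$ and that (RSC) holds for all $v$, with $N$ in place of $R$. Then, for every $S\subseteq\{1,\dots,k\}$ with $\tau\sqrt{|S|}\le\sqrt\kappa/24$, the bound (2) holds with*
$$\Psi=\sqrt{|S|},\qquad B=2\|(W^Tu^\star)_{S^c}\|_1+c_1\|W^Tu^\star\|_1+c_2.$$

**Proof.** Apply Theorem 1 in $\mathbb R^k$ to the points $W^Tu^\star$ and $W^T\hat u$. Use the matrix $AW$, the penalty $P$, the norm $\|\cdot\|_1$, and the subspace of vectors supported on $S$. The assumption on $\lambda$ is (N) for this problem. We have $(AW)W^Tu=Au$ and $\|W^Tu\|=\|u\|$ for all $u$. So the two objective values are unchanged, (RSC) holds at $W^T\Delta$, and the Euclidean error is unchanged. ∎
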